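\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\newtheorem*{thmA}{Theorem \ref{thm:preparations}}
\newtheorem*{corB}{Corollary \ref{cor:strongly_compact}}
\newtheorem*{thmC}{Theorem \ref{thm:hod}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\HOD}{\textnormal{HOD}}
\newcommand{\ZFC}{\textnormal{ZFC}}
\newcommand{\GCH}{\textnormal{GCH}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\cf}{\operatorname{cf}}
\begin{document}
\title{Indestructible weak compactness and stationary partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Apter and Hamkins conjectured that an indestructibly weakly compact cardinal
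has the consistency strength of a supercompact cardinal, and they verified this
for models built by forcing with a closure point. We prove the conjecture for
large classes of models in which no closure point is available. If \(\kappa\) is
indestructibly weakly compact after proper forcing that adds a real, then
\(\kappa\) is supercompact in an intermediate model. The same is true if
\(\kappa\) is indestructibly measurable after forcing over a model of \GCH, as
long as the forcing is weakly homogeneous or preserves stationary sets of
ordinals of countable cofinality. It is therefore consistent that some strongly
compact cardinal cannot be made indestructible by forcing of any of these kinds.
The unrestricted conjecture remains open.
\end{abstract}

\section{Introduction}
Laver \cite{Laver} showed that a supercompact cardinal \(\kappa\) can be made to
remain supercompact in all further \(\kappa\)-directed closed forcing extensions.
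Say \(\kappa\) is \textit{indestructibly weakly compact} if it is weakly compact
in every \(\kappa\)-directed closed extension, and define \textit{indestructibly
measurable} in the same way. These properties look much weaker than Laver's, but
his method cannot produce them from anything less. Recall that a forcing has a
\textit{closure point} at \(\delta\) if it factors as a nontrivial forcing of size
at most \(\delta\) followed by a \({\leq}\delta\)-strategically closed one.

\begin{thm*}[Apter--Hamkins \cite{ApterHamkins}]
If \(\kappa\) is indestructibly weakly compact after forcing with a closure point
below \(\kappa\), then \(\kappa\) is supercompact in the ground model.
\end{thm*}

\begin{conj*}[Apter--Hamkins \cite{ApterHamkins}]
An indestructibly weakly compact cardinal is equiconsistent with a supercompact
cardinal.
\end{conj*}

Two approaches to the conjecture have been pursued. The first is core model
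theory, by which Jensen, Schimmerling, Schindler, and Steel \cite{JSSS} obtained
an inner model with proper classes of strong and of Woodin cardinals. Such methods
stop far below supercompactness, and the failure of square, on which many of them
rely, is now known to be weak \cite{BLS}. The second approach asks which forcings
could conceivably witness a counterexample. Here Hamkins \cite{Hamkins} replaced
closure points by the approximation and cover properties at a cardinal below
\(\kappa\). This says nothing about preparations that lack the approximation
property, such as Easton products of closed forcings.

We carry the second approach beyond the approximation property. Call a forcing
\textit{\(\omega\)-stationary preserving} if it preserves the stationarity of
subsets of \((S^\xi_\omega)^V\) for every ordinal \(\xi\) whose cofinality remains
uncountable. Every proper forcing has this property.

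\begin{thmA}
Suppose \(\kappa\) is indestructibly weakly compact in \(V[G]\), where
\(G\subseteq\mathbb P\) is generic. Assume one of the following:
\begin{enumerate}[(1)]
\item \(\mathbb P\) is proper and \(V[G]\) contains a new real.
\item \(\mathbb P\) is \(\omega\)-stationary preserving or weakly homogeneous, and
in \(V[G]\), \(|P(\zeta)^V| = |\zeta|\) for all sufficiently large \(V\)-regular
\(\zeta<\kappa\).
\item \(\mathbb P\) is \(\omega\)-stationary preserving or weakly homogeneous,
\(V\) satisfies \GCH\ below \(\kappa\), and \(\kappa\) is indestructibly
measurable in \(V[G]\).
\end{enumerate}
Then \(\kappa\) is supercompact in a model \(W\) of \ZFC\ such that
\(V\subseteq W\subseteq V[G]\) and \(W\) has the same sets of rank less than
\(\kappa\) as \(V\).
\end{thmA}

The new real in (1) is no restriction when one is measuring consistency strength,
since the usual large cardinal hypotheses survive adding a Cohen real before the
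preparation begins. So the conjecture cannot be refuted by proper forcing over a
model of such a hypothesis (Corollary \ref{cor:schema}).

Apter and Gitik \cite{ApterGitik}, starting with a supercompact cardinal, made the
least measurable cardinal indestructibly strongly compact. Whether an arbitrary
strongly compact cardinal can be made indestructible is an old question. For the
forcings above, the answer is no.

\begin{corB}
Relative to a supercompact cardinal, it is consistent that there is a strongly
compact cardinal \(\kappa\) such that no proper forcing makes \(\kappa\)
indestructibly weakly compact, and no \(\omega\)-stationary preserving or weakly
homogeneous forcing makes \(\kappa\) indestructibly measurable.
\end{corB}

These results are instances of a theorem on inner models that need not be grounds
(Theorem \ref{thm:main}). Applied to \HOD, it gives the following.

\begin{thmC}
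Suppose \(\kappa\) is indestructibly weakly compact and there is a strongly
compact cardinal. Then at least one of the following holds:
\begin{enumerate}[(1)]
\item \(\kappa\) is supercompact in an inner model.
\item All sufficiently large regular cardinals are measurable in \HOD.
\item For unboundedly many inaccessible \(\eta<\kappa\), some \(\zeta<\eta^+\) has
\(2^\eta\) ordinal definable subsets.
\end{enumerate}
\end{thmC}

Our method comes from Goldberg's work on the \HOD\ dichotomy \cite{Goldberg}. If
an inner model \(N\) contains a stationary partition and knows where its pieces
reflect, then Solovay's argument \cite{Solovay} places a small cover of
\(j[\lambda]\) inside \(j(N)\). When this cover is \(j[\lambda]\) itself, Goldberg
shows that \(j(N)\) absorbs all subsets of \(\lambda\) approximated by \(N\), and
that the approximated sets form a model with a supercompact cardinal. In
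\cite{Goldberg}, the embedding \(j\) comes from a cardinal that is already
supercompact in \(V\). (Solovay's argument also enters the theorem of Viale and
Wei\ss\ \cite{VialeWeiss} on forcing PFA by proper iterations, where the
approximation property is again used.)

Section \ref{section:partitions} runs this argument for the embeddings that weak
compactness supplies after \(\lambda\) is collapsed to \(\kappa\). The difficulty
is that these embeddings are generic, so \(j(N)\) may absorb the collapse as well.
Section \ref{section:approximation} shows that this is the only obstacle, and that
it can occur only if \(N\) contains large perfect families of sets. Section
\ref{section:applications} contains the applications.

We do not prove the conjecture outright. What is missing is a way to find a
suitable inner model \(N\) in an arbitrary universe with an indestructibly weakly
compact cardinal.

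\section{On stationary partitions}\label{section:partitions}
\subsection{Splitting inner models}
Inner models satisfy \ZFC\ and are definable from parameters, and we write
\(N_\alpha\) for \(N\cap V_\alpha\). Forcings are sets. A forcing is
\textit{\(\kappa\)-closed} if descending sequences of length less than \(\kappa\)
have lower bounds. The set of ordinals below \(\xi\) of cofinality \(\omega\) is
denoted by \(S^\xi_\omega\).

\begin{defn}
An inner model \(N\) \textit{splits} an uncountable regular cardinal \(\lambda\)
if there is a sequence \(\langle S_\alpha:\alpha<\lambda\rangle\in N\) of pairwise
disjoint stationary subsets of \(S^\lambda_\omega\) such that for every
\(\xi<\lambda\) of uncountable cofinality,
\[\{\alpha<\lambda : S_\alpha\cap\xi\text{ is stationary in }\xi\}\in N.\]
Cofinality and stationarity are computed in \(V\). We say \(N\) is
\textit{splitting} if it splits arbitrarily large regular cardinals.
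\end{defn}

\begin{lma}\label{lma:examples}
In each of the following cases, \(N\) is splitting:
\begin{enumerate}[(1)]
\item \(V\) is an \(\omega\)-stationary preserving forcing extension of \(N\).
\item \(V\) is a weakly homogeneous forcing extension of \(N\).
\item \(N=\HOD\), and for arbitrarily large regular \(\lambda\), there is an
ordinal definable partition of \(S^\lambda_\omega\) into \(\lambda\) stationary
sets.
\end{enumerate}
\end{lma}
\begin{proof}
For (1) and (2), let \(\lambda\) be an uncountable regular cardinal larger than
the forcing. In \(N\), partition \((S^\lambda_\omega)^N\) into \(\lambda\)
stationary sets \(S_\alpha\). These remain stationary in \(V\). Fix
\(\xi<\lambda\) of uncountable cofinality. In case (1), \(N\) and \(V\) agree on
which of the sets \(S_\alpha\cap\xi\) are stationary. In case (2), the set of such
\(\alpha\) is definable in \(V\) from parameters in \(N\), so it belongs to \(N\).
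In case (3), the corresponding set is ordinal definable.
\end{proof}

More generally, an inner model that is \(\omega\)-club amenable in the sense of
\cite{Goldberg} splits \(\lambda\) as soon as it contains a partition of
\(S^\lambda_\omega\) into \(\lambda\) stationary sets.

\subsection{Collapse embeddings}
Until the end of Section \ref{section:approximation}, \(\kappa\) is an
inaccessible cardinal and \(N\) is an inner model. The symbol \(V_\theta\) always
refers to the ground model \(V\).

\begin{defn}
Suppose \(N\) splits \(\lambda>\kappa\). A \textit{collapse embedding at
\(\lambda\)} consists of:
\begin{itemize}
\item a beth fixed point \(\theta>\lambda\) of cofinality at least \(\kappa\);
\item a \(\kappa\)-closed generic extension \(V[G]\) in which
\(|\theta|=\kappa\);
\item a transitive \(X\preceq H(\kappa^+)^{V[G]}\) with
\(V_\theta,N_\theta\in X\);
\item an elementary embedding \(j:X\to X'\) in \(V[G]\), with \(X'\) transitive
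and critical point \(\kappa\).
\end{itemize}
Given these, we write \(M=j(V_\theta)\) and \(N'=j(N_\theta)\).
\end{defn}

If \(\kappa\) is indestructibly weakly compact, there is a collapse embedding at
every \(\lambda>\kappa\) that \(N\) splits. Indeed, force with
\(\Col(\kappa,\theta)\), take \(X\) of size \(\kappa\) and closed under
\({<}\kappa\)-sequences, and apply the embedding characterization of weak
compactness in \(V[G]\).

A collapse embedding restricts to an elementary embedding from
\((V_\theta,N_\theta)\) to \((M,N')\). It fixes each element of \(V_\kappa\), so
\(M_\kappa=V_\kappa\) and \(N'_\kappa=N_\kappa\). Also \(j(\sigma)=j[\sigma]\)
whenever \(\sigma\in V_\theta\) has size less than \(\kappa\). Since \(\theta\) is
a beth fixed point of \(N\) as well, \(N_\theta=H(\theta)^N\). Thus \(N'\)
satisfies Zermelo set theory with choice, has a cumulative hierarchy, and is closed
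under transitive collapses.

\begin{lma}\label{lma:embedding}
Suppose \(j\) is a collapse embedding at \(\lambda\).
\begin{enumerate}[(1)]
\item \(\lambda<j(\kappa)\), \(|\lambda|^M=\kappa\), and
\(P(\kappa)\cap X\subseteq M\).
\item \(j\restriction\lambda\in N'\).
\item \(|\lambda|^{N'}\) is regular in \(N'\).
\end{enumerate}
\end{lma}
\begin{proof}
Every \(A\in P(\kappa)\cap X\) is equal to \(j(A)\cap\kappa\), so it lies in
\(X'\). Fix a bijection \(e:\kappa\to\lambda\) in \(X\). The wellorder of
\(\kappa\) induced by \(e\) lies in \(X'\), hence so does \(e\), and hence so does
\(j\restriction\lambda=j(e)\circ e^{-1}\). As \(j(\kappa)\) is a cardinal of
\(X'\) above \(\kappa\), we get \(\lambda<j(\kappa)\).

In \(V[G]\), and therefore in \(X\), every subset of \(V_\theta\) of size less than
\(\kappa\) is an element of \(V_\theta\). So \(M\) contains each of its subsets that
belongs to \(X'\) and has size at most \(\kappa\) there. In particular, \(M\)
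contains \(e\), \(j\restriction\lambda\), and all members of \(P(\kappa)\cap X\).
This proves (1).

For (2), let \(\langle S_\alpha:\alpha<\lambda\rangle\) witness that \(N\) splits
\(\lambda\), let \(\langle T_\beta:\beta<j(\lambda)\rangle\) be its image under
\(j\), and let \(\delta=\sup j[\lambda]\). Since \(j\restriction\lambda\in M\) and
\(j(\lambda)>\lambda\) is regular in \(M\), we have \(\delta<j(\lambda)\). The
forcing is countably closed, so in \(V[G]\) the ordinals \(\lambda\) and \(\delta\)
have uncountable cofinality and each \(S_\alpha\) is stationary. By elementarity,
\[R=\{\beta<j(\lambda): M\vDash T_\beta\cap\delta\text{ is stationary in }\delta\}\]
belongs to \(N'\). We claim \(R=j[\lambda]\).

Note that \(j\) is continuous at ordinals of countable cofinality below
\(\lambda\). So if \(D\in M\) is closed unbounded in \(\delta\), then
\(j^{-1}[D]\) is an \(\omega\)-closed unbounded subset of \(\lambda\) in \(V[G]\).
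It meets each \(S_\alpha\), and therefore \(D\) meets each \(T_{j(\alpha)}\). Thus
\(j[\lambda]\subseteq R\).

Conversely, suppose \(\beta\in R\). The limit points of \(j[\lambda]\) below
\(\delta\) form a closed unbounded set in \(M\), so
\(\sup j[\xi]\in T_\beta\) for some limit \(\xi<\lambda\). Then \(\xi\) has
countable cofinality in \(V[G]\), hence in \(V\), and so
\(j(\xi)=\sup j[\xi]\in T_\beta\). By elementarity, \(\xi\in S_\alpha\) for some
\(\alpha\). The sets \(T_\gamma\) are pairwise disjoint, so \(\beta=j(\alpha)\).
This proves the claim. Since \(j\restriction\lambda\) is the increasing
enumeration of \(R\), (2) follows.

For (3), take a closed unbounded \(C\subseteq\delta\) in \(N'\) of ordertype
\(\cf^{N'}(\delta)\), which equals \(\cf^{N'}(\lambda)\) by (2). The map
\(\alpha\mapsto\min(T_{j(\alpha)}\cap C)\) is an injection from \(\lambda\) to
\(C\), and it belongs to \(N'\). Hence \(|\lambda|^{N'}=\cf^{N'}(\lambda)\).
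\end{proof}

\section{Approximated sets}\label{section:approximation}
\subsection{An inner model with a supercompact cardinal}
\begin{defn}
A set of ordinals is \textit{small} if its ordertype is less than \(\kappa\). A
set of ordinals \(A\), in \(V\) or in a generic extension, is
\textit{approximated by \(N\)} if \(A\cap\sigma\in N\) for every small
\(\sigma\in N\). The model \(N\) is \textit{\(\kappa\)-stable} if in every
\(\kappa\)-closed generic extension of \(V\), all sets approximated by \(N\) belong
to \(V\).
\end{defn}

For example, \(V\) is never \(\kappa\)-stable, since it approximates a Cohen subset
of \(\kappa\). The next lemma adapts the computation in
\cite[Section 4.2]{Goldberg}.

\begin{lma}\label{lma:absorb}
Suppose \(j\) is a collapse embedding at \(\lambda\).
\begin{enumerate}[(1)]
\item Every subset of \(\lambda\) in \(V\) that is approximated by \(N\) belongs to
\(N'\).
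\item Every subset of \(\lambda\) in \(N'\) is approximated by \(N\).
\end{enumerate}
\end{lma}
\begin{proof}
If \(A\) is as in (1), then \(j(A)\cap\sigma\in N'\) for all
\(\sigma\subseteq j(\lambda)\) in \(N'\) of ordertype less than \(j(\kappa)\). By
Lemma \ref{lma:embedding}, this applies to \(\sigma=j[\lambda]\). So
\(j[A]\in N'\), and since \(j\restriction\lambda\in N'\), also \(A\in N'\).

If \(A\) is as in (2), fix a small \(\sigma\subseteq\lambda\) in \(N\), with
increasing enumeration \(h:\rho\to\sigma\). Then \(j(h)=j\circ h\) belongs to
\(N'\), and so does \(j[A]\). Therefore
\[h^{-1}[A]=j(h)^{-1}[j[A]]\in P(\rho)\cap N'=P(\rho)\cap N.\]
It follows that \(A\cap\sigma\in N\).
\end{proof}

\begin{thm}\label{thm:closure}
Suppose \(\kappa\) is indestructibly weakly compact and \(N\) is splitting and
\(\kappa\)-stable. Then there is an inner model \(W\) whose sets of ordinals are
exactly the sets in \(V\) approximated by \(N\). Moreover \(N\subseteq W\),
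\(W_\kappa=N_\kappa\), and \(\kappa\) is supercompact in \(W\).
\end{thm}
\begin{proof}
Let \(\mathcal A\) be the class of sets in \(V\) approximated by \(N\). By Lemma
\ref{lma:absorb} and stability, every collapse embedding at \(\lambda\) satisfies
\begin{equation}\label{eq:agreement}
P(\lambda)\cap N'=P(\lambda)\cap\mathcal A.
\end{equation}
Say a set of ordinals \textit{codes} \(x\) if, under G\"odel pairing, it is a
relation on an ordinal isomorphic to the membership relation on the transitive
closure of \(\{x\}\). Let \(W\) be the class of sets coded by members of
\(\mathcal A\).

Fix a beth fixed point \(\gamma>\kappa\). Take \(\lambda>\gamma\) split by \(N\)
and so large that each element of \(W\cap V_\gamma\) has a code in
\(P(\lambda)\cap\mathcal A\), and take a collapse embedding at \(\lambda\). We
claim that \(W\cap V_\gamma=N'_\gamma\).

The inclusion from left to right holds by (\ref{eq:agreement}), because \(N'\) is
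closed under transitive collapses. For the converse, note that by
(\ref{eq:agreement}), every subset of \(\lambda\times\lambda\) in \(N'\) lies in
\(V\). So for infinite \(\nu<\gamma\), \(N'\) has no injection from
\(((2^{|\nu|})^+)^V\) into \(P(\nu)\). By induction,
\(\beth_\alpha^{N'}<(\beth_\alpha^+)^V<\gamma\) for all \(\alpha<\gamma\). Thus
every element of \(N'_\gamma\) has a code in \(P(\gamma)\cap N'\), and this code
belongs to \(\mathcal A\). This proves the claim.

Since \(\gamma\) was arbitrary, \(W\) is a transitive class containing the ordinals
and closed under the G\"odel operations, and \(W\cap V_\alpha\in W\) for all
\(\alpha\). So \(W\) is a model of ZF. The claim also shows that every set in \(W\)
has a wellorder in \(W\), that the sets of ordinals in \(W\) are the members of
\(\mathcal A\), and that \(W_\kappa=N_\kappa\). Every set of ordinals in \(N\)
belongs to \(\mathcal A\), so \(N\subseteq W\).

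It remains to show that \(\kappa\) is supercompact in \(W\). Fix
\(\nu\geq\kappa\), let \(Z=(P_\kappa(\nu))^W\), and let
\(\langle B_i:i<\mu\rangle\in W\) enumerate \(P(Z)\cap W\). Take a collapse
embedding \(j\) at some \(\lambda>\max(\nu,\mu)\). By Lemma \ref{lma:embedding},
\(j[\nu]\in j(P_\kappa(\nu)\cap N)\subseteq j(Z)\). In \(V[G]\), let
\[U=\{B\in P(Z)\cap W: j[\nu]\in j(B)\}
\qquad\text{and}\qquad I=\{i<\mu:B_i\in U\}.\]
Then \(U\) is a fine ultrafilter on \(P(Z)\cap W\) that is \(\kappa\)-complete and
normal for sequences and functions in \(W\). It suffices to show \(I\in W\).

Suppose \(\sigma\subseteq\mu\) is small and belongs to \(N\), and let
\(a=I\cap\sigma\). By the closure of the forcing, \(a\in V\). Since
\(j(\sigma)=j[\sigma]\) and \(j(a)=j[a]\), the point \(j[\nu]\) witnesses in \(M\)
the image under \(j\) of the statement
\[\exists z\in Z\ \forall i\in\sigma\ (z\in B_i\leftrightarrow i\in a).\]
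So there is such a \(z\), and \(a=\{i\in\sigma:z\in B_i\}\) belongs to \(W\). Then
\(a\) is approximated by \(N\), and hence \(a=a\cap\sigma\in N\).

We have shown that \(I\) is approximated by \(N\). By stability, \(I\in V\).
Therefore \(I\in\mathcal A\subseteq W\).
\end{proof}

\subsection{Stability}
A closed forcing that adds a new approximated set gives rise to a binary tree of
conditions, as in Silver's proof that closed forcing adds no branches to narrow
trees. We cannot in general cover this tree by a small set in \(N\). Its pointwise
image under a collapse embedding, however, is covered by \(j[\lambda]\).

\begin{lma}\label{lma:many}
Suppose \(N\) is not \(\kappa\)-stable. Then for all sufficiently large
\(\lambda\) and every collapse embedding at \(\lambda\), the model \(M\) contains
an injection from \(P(\kappa)\cap M\) into \(P(\zeta)\cap N'\), where
\(\zeta=|\lambda|^{N'}\).
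\end{lma}
\begin{proof}
Fix a condition \(p\) in a \(\kappa\)-closed forcing and a name \(\dot A\) such
that \(p\) forces that \(\dot A\) is approximated by \(N\) and is not in \(V\). Let
\(\lambda\) be large enough that \(p\Vdash\dot A\subseteq\lambda\).

By recursion, choose conditions \(p_s\) and ordinals \(\xi_s<\lambda\) for
\(s\in 2^{<\kappa}\). Let \(p_\emptyset=p\), and take lower bounds at limit levels.
Given \(p_s\), choose \(\xi_s\) such that \(p_s\) does not decide whether
\(\xi_s\in\dot A\). Then choose extensions
\(p_{s^\frown 0}\Vdash\xi_s\notin\dot A\) and
\(p_{s^\frown 1}\Vdash\xi_s\in\dot A\) of \(p_s\). The function \(s\mapsto\xi_s\)
has the following property:
\begin{itemize}
\item[\((*)\)] For every \(s\in2^{<\kappa}\) and every small
\(\sigma\subseteq\lambda\) in \(N\), there is some \(a\subseteq\sigma\) in \(N\)
such that for all \(i\in\operatorname{dom}(s)\) with
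\(\xi_{s\restriction i}\in\sigma\), we have \(\xi_{s\restriction i}\in a\) if and
only if \(s(i)=1\).
\end{itemize}
Indeed, one can take any value that an extension of \(p_s\) forces for
\(\dot A\cap\sigma\).

Now let \(j\) be a collapse embedding at \(\lambda\). Statement \((*)\) holds in
\((V_\theta,N_\theta)\), so its image holds in \((M,N')\). Apply this to
\(\sigma=j[\lambda]\) and an arbitrary \(x\in 2^\kappa\cap M\). For \(i<\kappa\),
the sequence \(x\restriction i\) lies in \(V_\kappa\) and is fixed by \(j\), so the
ordinal attached to it in \(M\) is \(j(\xi_{x\restriction i})\in j[\lambda]\). We
obtain \(a_x\subseteq j[\lambda]\) in \(N'\) such that for all \(i<\kappa\),
\[j(\xi_{x\restriction i})\in a_x\iff x(i)=1.\]
By choice in \(M\), we may assume the function \(x\mapsto a_x\) belongs to \(M\).
It is injective: if \(x\) and \(y\) first differ at \(i\), then \(a_x\) and
\(a_y\) differ at \(j(\xi_{x\restriction i})\). Finally, \(N'\) contains a
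bijection between \(j[\lambda]\) and \(\zeta\).
\end{proof}

Our second source of stability is the following theorem.

\begin{thm*}[Groszek--Slaman \cite{GroszekSlaman}]
Suppose every countable set of reals of the inner model \(N\) is contained in a
set that belongs to \(N\) and is countable there. If some real is not in \(N\),
then every perfect set has an element that is not in \(N\).
\end{thm*}

Borrowing a term of Foreman and Magidor \cite{ForemanMagidor}, we say \(N\) is
\textit{reasonable} if for every uncountable \(\lambda\), the subsets of
\(\lambda\) that belong to \(N\) and are countable there form a stationary subset
of \(P_{\omega_1}(\lambda)\). This implies the covering hypothesis of the
Groszek--Slaman theorem, and it holds whenever \(V\) is a proper forcing extension
of \(N\).

\begin{lma}\label{lma:real}
If \(N\) is reasonable and some real is not in \(N\), then \(N\) is
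\(\kappa\)-stable.
\end{lma}
\begin{proof}
Suppose not, and take \(p\), \(\dot A\), and an uncountable \(\lambda\) as in the
proof of Lemma \ref{lma:many}. Let \(Y\) be a countable elementary substructure of
a large \(H(\chi)\), containing these objects and the forcing, such that
\(\tau=Y\cap\lambda\) has an enumeration \(\langle\tau_n:n<\omega\rangle\) in
\(N\).

Choose conditions \(p_s\leq p\) in \(Y\) for \(s\in2^{<\omega}\), decreasing along
branches, so that \(p_s\) decides whether \(\tau_n\in\dot A\) for each \(n<|s|\),
and so that \(p_{s^\frown0}\) and \(p_{s^\frown1}\) make opposite decisions about
some element of \(\tau\). For \(x\in2^\omega\), let
\[r_x=\{n<\omega:\exists k\ (p_{x\restriction k}\Vdash\tau_n\in\dot A)\}.\]
The map \(x\mapsto r_x\) is continuous and injective, so its range is perfect. A
lower bound of the conditions \(p_{x\restriction k}\) forces that
\(\dot A\cap\tau=\{\tau_n:n\in r_x\}\) and that this set is in \(N\). Therefore
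every \(r_x\) is in \(N\), contrary to the Groszek--Slaman theorem.
\end{proof}

\begin{defn}
The model \(N\) is \textit{thin below \(\kappa\)} if for all sufficiently large
inaccessible \(\eta<\kappa\) and all \(N\)-regular \(\zeta\) with
\(\eta\leq\zeta<\eta^+\), we have \(|P(\zeta)\cap N|<2^\eta\).
\end{defn}

\begin{thm}\label{thm:main}
Suppose \(\kappa\) is indestructibly weakly compact, \(N\) is a splitting inner
model, and one of the following holds:
\begin{enumerate}[(1)]
\item \(N\) is reasonable and some real is not in \(N\).
\item \(N\) is thin below \(\kappa\).
\item \(N\) satisfies \GCH\ below \(\kappa\), and \(\kappa\) is indestructibly
measurable.
\end{enumerate}
Then \(\kappa\) is supercompact in an inner model \(W\) such that
\(N\subseteq W\) and \(W_\kappa=N_\kappa\).
\end{thm}
\begin{proof}
By Theorem \ref{thm:closure}, it is enough to show that \(N\) is
\(\kappa\)-stable. In case (1), this is Lemma \ref{lma:real}. In the other cases,
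assume towards a contradiction that \(N\) is not \(\kappa\)-stable, and fix
\(\lambda>\kappa\) that is split by \(N\) and large enough for Lemma
\ref{lma:many}.

Assume (2). Take a collapse embedding at \(\lambda\), and let
\(\zeta=|\lambda|^{N'}\). In \(M\), \(\kappa\) is an inaccessible cardinal below
\(j(\kappa)\), and it lies above the threshold in the definition of thinness, which
\(j\) fixes. By Lemma \ref{lma:embedding}, \(\zeta\) is regular in \(N'\) and
\(\kappa\leq\zeta<(\kappa^+)^M\). By elementarity, \(M\) satisfies
\(|P(\zeta)\cap N'|<2^\kappa\). This contradicts Lemma \ref{lma:many}.

Assume (3). Let \(\theta>\lambda\) be a beth fixed point of cofinality at least
\(\kappa\), and let \(G\) be generic for
\(\Col(\kappa,\theta)\times\Add(\kappa,\theta^{++})\). This forcing is
\(\kappa\)-directed closed, and it is \(\theta^+\)-cc because
\(\theta^{<\kappa}=\theta\). So in \(V[G]\), \(\kappa\) is measurable,
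\(|\theta|=\kappa\), and \(2^\kappa>\kappa^+\). The ultrapower by a normal
ultrafilter on \(\kappa\) restricts to a collapse embedding at \(\lambda\) with
domain \(X=H(\kappa^+)^{V[G]}\). By Lemma \ref{lma:embedding}, \(M\) contains every
subset of \(\kappa\) in \(V[G]\).

Let \(\zeta=|\lambda|^{N'}\). Since \(\zeta<j(\kappa)\), \(N'\) satisfies
\(2^\zeta=\zeta^+\). Moreover \((\zeta^+)^{N'}\leq(\kappa^+)^{V[G]}\), since
\(\zeta\) has size \(\kappa\) in \(V[G]\). Lemma \ref{lma:many} now implies that
\(2^\kappa\leq\kappa^+\) in \(V[G]\), which is a contradiction.
\end{proof}

Some assumption beyond splitting is needed for this conclusion. The model \(N=V\)
is always splitting, while in the Apter--Gitik model \cite{ApterGitik} there are no
measurable cardinals in \(V_\kappa\).

\section{Applications}\label{section:applications}
\subsection{Indestructibility preparations}
\begin{thm}\label{thm:preparations}
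Suppose \(\kappa\) is indestructibly weakly compact in \(V[G]\), where
\(G\subseteq\mathbb P\) is generic. Assume one of the following:
\begin{enumerate}[(1)]
\item \(\mathbb P\) is proper and \(V[G]\) contains a new real.
\item \(\mathbb P\) is \(\omega\)-stationary preserving or weakly homogeneous, and
in \(V[G]\), \(|P(\zeta)^V| = |\zeta|\) for all sufficiently large \(V\)-regular
\(\zeta<\kappa\).
\item \(\mathbb P\) is \(\omega\)-stationary preserving or weakly homogeneous,
\(V\) satisfies \GCH\ below \(\kappa\), and \(\kappa\) is indestructibly
measurable in \(V[G]\).
\end{enumerate}
Then \(\kappa\) is supercompact in a model \(W\) of \ZFC\ such that
\(V\subseteq W\subseteq V[G]\) and \(W\) has the same sets of rank less than
\(\kappa\) as \(V\).
\end{thm}
\begin{proof}
Work in \(V[G]\), and let \(N\) be the ground model, which is definable from
parameters by the Laver--Woodin theorem. By Lemma \ref{lma:examples}, \(N\) is
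splitting. Each of the three hypotheses implies the one with the same number in
Theorem \ref{thm:main}.
\end{proof}

The side conditions in (1) and (2) persist to outer models, so they can be arranged
before any preparation takes place. For (1), one adds a Cohen real. For (2), suppose
\(\kappa\) is Mahlo. Let \(\kappa_0=\omega_1\), let \(\kappa_{\alpha+1}\) be the
least inaccessible above \(\kappa_\alpha\), and at limits let \(\kappa_\alpha\) be
the least regular cardinal greater than or equal to
\(\sup_{\beta<\alpha}\kappa_\beta\). Let \(\mathbb C_\kappa\) be the Easton support
iteration of the collapses \(\Col(\kappa_\alpha,{<}\kappa_{\alpha+1})\) for
\(\alpha<\kappa\). This forcing is countably closed. Every uncountable regular
\(\zeta<\kappa\) lies in some interval \([\kappa_\alpha,\kappa_{\alpha+1})\), so
\(\mathbb C_\kappa\) forces \(|P(\zeta)^V|=|\zeta|\).

\begin{cor}\label{cor:schema}
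Let \(\Phi\) be a formula such that \ZFC\ proves one of the following:
\begin{enumerate}[(1)]
\item If \(\Phi(\kappa)\) holds, then it still holds after adding a Cohen real, and
some proper forcing makes \(\kappa\) indestructibly weakly compact.
\item If \(\Phi(\kappa)\) holds, then \(\kappa\) is Mahlo, \(\Phi(\kappa)\) still
holds after forcing with \(\mathbb C_\kappa\), and some \(\omega\)-stationary
preserving forcing makes \(\kappa\) indestructibly weakly compact.
\end{enumerate}
If \(\ZFC+\exists\kappa\,\Phi(\kappa)\) is consistent, then so is \ZFC\ with a
supercompact cardinal.
\end{cor}
\begin{proof}
Add a Cohen real in case (1), or force with \(\mathbb C_\kappa\) in case (2). Then
use the preparation available in that extension. The two-step iteration is proper
in the first case and \(\omega\)-stationary preserving in the second, so Theorem
\ref{thm:preparations} applies to it.
\end{proof}

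\begin{cor}\label{cor:strongly_compact}
Relative to a supercompact cardinal, it is consistent that there is a strongly
compact cardinal \(\kappa\) such that no proper forcing makes \(\kappa\)
indestructibly weakly compact, and no \(\omega\)-stationary preserving or weakly
homogeneous forcing makes \(\kappa\) indestructibly measurable.
\end{cor}
\begin{proof}
Magidor's iteration of Prikry forcing \cite{Magidor}, applied to a model of \GCH\
with a supercompact cardinal, yields a model \(V\) of \GCH\ whose least measurable
cardinal \(\kappa\) is strongly compact. Let \(c\) be a Cohen real over \(V\). Then
\(V[c]\) satisfies \GCH, and by the L\'evy--Solovay theorem, \(\kappa\) is strongly
compact and the least measurable cardinal in \(V[c]\). We claim \(V[c]\) is as
desired.

A supercompact cardinal is a limit of measurable cardinals, and the measures on
them have smaller rank. So the conclusion of Theorem \ref{thm:preparations} implies
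that the ground model has measurable cardinals below \(\kappa\). This is false of
both \(V\) and \(V[c]\). The assertion about proper forcing now follows from case
(1) of the theorem with ground model \(V\), and the other assertion follows from
case (3) with ground model \(V[c]\).
\end{proof}

\subsection{Indestructibility and HOD}
We use the following form of Goldberg's dichotomy \cite[Section 2.2]{Goldberg}.

\begin{thm*}[Goldberg]
Suppose \(\delta\) is strongly compact. Either all sufficiently large regular
cardinals are measurable in \HOD, or for every regular \(\lambda\geq\delta\) there
is an ordinal definable partition of \(S^\lambda_\omega\) into \(\lambda\)
stationary sets.
\end{thm*}

\begin{thm}\label{thm:hod}
Suppose \(\kappa\) is indestructibly weakly compact and there is a strongly
compact cardinal. Then at least one of the following holds:
\begin{enumerate}[(1)]
\item \(\kappa\) is supercompact in an inner model.
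\item All sufficiently large regular cardinals are measurable in \HOD.
\item For unboundedly many inaccessible \(\eta<\kappa\), some \(\zeta<\eta^+\) has
\(2^\eta\) ordinal definable subsets.
\end{enumerate}
\end{thm}
\begin{proof}
If (2) fails, then \HOD\ is splitting by Goldberg's theorem and Lemma
\ref{lma:examples}. If (3) fails, then \HOD\ is thin below \(\kappa\). So if both
fail, Theorem \ref{thm:main} gives (1).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ApterGitik}
Arthur W. Apter and Moti Gitik.
\newblock The least measurable can be strongly compact and indestructible.
\newblock {\em J. Symbolic Logic}, 63(4):1404--1412, 1998.

\bibitem{ApterHamkins}
Arthur W. Apter and Joel David Hamkins.
\newblock Indestructible weakly compact cardinals and the necessity of
supercompactness for current proof schemata.
\newblock {\em Math. Log. Q.}, 47(4):563--571, 2001.

\bibitem{BLS}
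Douglas Blue, Paul Larson, and Grigor Sargsyan.
\newblock The failure of square at all uncountable cardinals is weaker than a
Woodin limit of Woodin cardinals.
\newblock arXiv:2602.13077, 2026.

\bibitem{ForemanMagidor}
Matthew Foreman and Menachem Magidor.
\newblock Large cardinals and definable counterexamples to the continuum
hypothesis.
\newblock {\em Ann. Pure Appl. Logic}, 76(1):47--97, 1995.

\bibitem{Goldberg}
Gabriel Goldberg.
\newblock Strongly compact cardinals and ordinal definability.
\newblock arXiv:2107.00513, 2021.

\bibitem{GroszekSlaman}
Marcia J. Groszek and Theodore A. Slaman.
\newblock A basis theorem for perfect sets.
\newblock {\em Bull. Symbolic Logic}, 4(2):204--209, 1998.

\bibitem{Hamkins}
Joel David Hamkins.
\newblock Extensions with the approximation and cover properties have no new large
cardinals.
\newblock {\em Fund. Math.}, 180(3):257--277, 2003.

\bibitem{JSSS}
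Ronald Jensen, Ernest Schimmerling, Ralf Schindler, and John Steel.
\newblock Stacking mice.
\newblock {\em J. Symbolic Logic}, 74(1):315--335, 2009.

\bibitem{Laver}
Richard Laver.
\newblock Making the supercompactness of \(\kappa\) indestructible under
\(\kappa\)-directed closed forcing.
\newblock {\em Israel J. Math.}, 29(4):385--388, 1978.

\bibitem{Magidor}
Menachem Magidor.
\newblock How large is the first strongly compact cardinal? or A study on identity
crises.
\newblock {\em Ann. Math. Logic}, 10(1):33--57, 1976.

\bibitem{Solovay}
Robert M. Solovay.
\newblock Strongly compact cardinals and the GCH.
\newblock In {\em Proceedings of the Tarski Symposium}, pages 365--372. Amer.
Math. Soc., 1974.

\bibitem{VialeWeiss}
Matteo Viale and Christoph Wei\ss.
\newblock On the consistency strength of the proper forcing axiom.
\newblock {\em Adv. Math.}, 228(5):2672--2687, 2011.

\end{thebibliography}
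\end{document}
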